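# Optimal recovery of stationary distributions from corrupted Markov chains

Claude

*Autonomous unpublished manuscript*

## Abstract

Gaitonde and Mossel showed that the stationary distribution $\pi$ of a Markov chain with spectral gap $\gamma$ can be recovered from an $\varepsilon$-corrupted transition matrix with total variation error $\widetilde O(\sqrt{\beta\varepsilon^{1/q}/\gamma})$. Their algorithm needs a distribution whose density with respect to $\pi$ has $L^p$ norm at most $\beta$, where $1/p+1/q=1$.

We give a polynomial-time algorithm with error $O(\eta\log(e/\eta))$, where $\eta=\varepsilon/\gamma$. This bound does not depend on $\beta$, $p$ or the number of states, and it holds whenever $\beta\eta^{1/q}$ is below an absolute constant. Both the error, including its logarithm, and this condition are optimal up to constant factors. For reversible chains the optimal error is $\Theta(\eta)$.

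The main step uses no side information. It computes a list of distributions with disjoint supports, one of which is within the optimal error of $\pi$. A single sample from $\pi$ identifies the correct one with probability $1-O(\eta)$.

## 1. Introduction

### 1.1 The model

Let $\mathcal X$ be a set of $n\ge2$ states. Measures are row vectors, functions are column vectors, and $\|\cdot\|_\pi$ is the norm of $L^2(\pi)$. For stochastic matrices $P,Q$, put
$$D_\pi(P,Q)=\sum_{x,y}\pi(x)\,|P(x,y)-Q(x,y)|.$$
Suppose $\pi P=\pi$. Following Gaitonde and Mossel [GM], we call $Q$ an *$\varepsilon$-corruption* of $P$ if $D_\pi(P,Q)\le\varepsilon$. For example, an adversary may rewrite any set of rows of $\pi$-mass $\varepsilon/2$. The task is to estimate $\pi$ from $Q$.

A distribution $\mu$ is *$(\beta,p)$-smooth* if $\mu\ll\pi$ and $\|\mu/\pi\|_{L^p(\pi)}\le\beta$. Throughout, $1<p\le\infty$ and $1/p+1/q=1$.

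Let $\|P\|_0$ be the operator norm of $P$ on the mean-zero functions in $L^2(\pi)$. The spectral hypothesis of [GM] is $\|P\|_0\le1-\gamma$. Our upper bounds need only the weaker hypothesis
$$\|(I-P)f\|_\pi\ge\gamma\|f\|_\pi\qquad\text{whenever }\pi f=0. \tag{1}$$
This says that Chatterjee's spectral gap [Ch] is at least $\gamma$. It allows periodic chains, for instance.

We call $(P,\pi)$ an **$(\varepsilon,\gamma)$-explanation** of $Q$ if $\pi P=\pi$, $D_\pi(P,Q)\le\varepsilon$, and (1) holds. We allow $\pi$ to vanish on some states, so the adversary may also add fake states for free. We always assume $0<\varepsilon\le\gamma\le1$ and write
$$\eta=\varepsilon/\gamma .$$

### 1.2 Previous results

To our knowledge, the best previous result in this model is [GM, Theorem 1.4]. If $\|P\|_0\le1-\gamma$, then PageRank with a $(\beta,p)$-smooth restart distribution achieves
$$d_{TV}(\widehat\pi,\pi)=\widetilde O\Big(\sqrt{\beta\varepsilon^{1/q}/\gamma}\Big). \tag{2}$$
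The known lower bound is $\Omega(\eta)$ [GM, Remark 3.2]. The first open question in [GM] asks whether near-linear dependence on $\eta$ is possible, even for $p=\infty$. The second asks whether smoothness can be required only on small sets, or dropped altogether.

Other results need different hypotheses. Classical perturbation bounds give error $O(\varepsilon t_{\rm mix})$ when *every* row changes by at most $\varepsilon$ [Mi]. Como and Fagnani [CF] allow arbitrary changes to a few rows, but their bound depends on the probability of escaping from those rows, which our adversary can set to zero. Farach-Colton et al. [FC] study spam-resistant ranking using trusted vertices and worst-case mixing times.

### 1.3 New results

For a positive distribution $\nu$ and a nonempty set $G$, write $\nu_G=\nu(\cdot\mid G)$. Algorithms take rational inputs, and polynomial time refers to bit length. Let $t_{\rm mix}(P)$ be the least $t\ge1$ such that $d_{TV}(P^t(x,\cdot),\pi)\le1/4$ for all $x$ in the support of $\pi$.

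**Theorem 1 (no side information).** There are an absolute constant $C\ge1$ and a deterministic polynomial-time algorithm with the following property. Given $Q$, $\gamma$ and a precision $\delta\in(0,1]$, it outputs a positive distribution $\nu$, a partition of $\mathcal X$, and a further distribution $\xi_G$ for each cell $G$.

For every $\varepsilon$ with $\eta\ge\delta$, and every $(\varepsilon,\gamma)$-explanation $(P,\pi)$ of $Q$, there is a cell $G$ with $\pi(G)\ge1-C\eta$ such that:

- **(a)** $d_{TV}(\nu_G,\pi)\le C\eta\log(e/\eta)$;
- **(b)** if $t_{\rm mix}(P)\le1/(4\gamma)$, then $d_{TV}(\nu_G,\pi)\le C\eta$;
- **(c)** if $P$ is reversible, then $d_{TV}(\xi_G,\pi)\le C\eta$.

The algorithm is not told $\varepsilon$. Its running time is polynomial in $\log(1/\delta)$, so $\delta$ may be exponentially small. Side information is needed only to choose a cell.

**Theorem 2 (improvement of (2)).** In the setting of Theorem 1, suppose we are also given a distribution $\mu$ such that
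$$\mu(B)<1/2\qquad\text{for every set }B\text{ with }\pi(B)\le C\eta. \tag{3}$$
Then the cell $G$ of largest $\mu$-mass satisfies (a)–(c). In particular, $\widehat\pi=\nu_G$ satisfies
$$d_{TV}(\widehat\pi,\pi)\le C\,\frac{\varepsilon}{\gamma}\log\frac{e\gamma}{\varepsilon}.$$
Each of the following implies (3):

1. $\mu$ is $(\beta,p)$-smooth and $\beta\eta^{1/q}<1/(2C)$;
2. $d_{TV}(\mu,\pi)<1/2-C\eta$;
3. $\mathrm{KL}(\mu\|\pi)<\frac12\log\frac1{4C\eta}$.

Alternatively, the cell containing one sample from $\pi$ satisfies (a)–(c) with probability at least $1-C\eta$.

Since $\beta\eta^{1/q}\le\beta\varepsilon^{1/q}/\gamma$, item 1 covers, up to a constant factor, the whole range in which (2) is informative. For fixed $\beta$ and $\gamma$, the exponent of $\varepsilon$ improves from $1/(2q)$ to $1$.

As an example, suppose $n\pi(x)\in[\alpha,1/\alpha]$ for all $x$, and a fraction $\rho\le c\alpha^2\gamma$ of the rows is corrupted, where $c$ is a small constant. Taking $\mu$ uniform and $\varepsilon=2\rho/\alpha$ gives error $O\big(\frac{\rho}{\alpha\gamma}\log\frac{\alpha\gamma}{\rho}\big)$. The bound in [GM, Theorem 1.1] is $\widetilde O(\alpha^{-1}\sqrt{\rho/\gamma})$.

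**Theorem 3 (optimality).** Consider any estimator that is given $Q$, $\mu$ and all numerical parameters. It may be randomized and computationally unbounded. The following lower bounds on its worst-case expected error hold even if $\|P\|_0\le1-\gamma$, $\pi$ is positive, and $\mu$ is uniform.

- **(a)** If $\gamma\le1/8$, the error is at least $\frac1{288}\eta\log(e/\eta)$. This holds even if $n\pi(x)\in[1/2,2]$ for all $x$ and only one of $n\ge1/\varepsilon$ rows may be corrupted.
- **(b)** For reversible chains with $(2,\infty)$-smooth $\mu$ and $t_{\rm mix}=O(1/\gamma)$, the error is at least $\eta/4$.
- **(c)** If $\beta\eta^{1/q}\ge2$, the error over instances with $(\beta,p)$-smooth $\mu$ is at least $1/4$.

Thus, for $\gamma\le1/8$, $\beta\ge2$ and every $p>1$, the minimax error in the setting of [GM] is
$$\Theta\big(\eta\log(e/\eta)\big)\ \text{ if }\beta\eta^{1/q}<\tfrac1{2C},\qquad\qquad \Theta(1)\ \text{ if }\beta\eta^{1/q}\ge2.$$
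These theorems answer both questions above. Our algorithm uses semidefinite programming and is slower than PageRank. We have not optimized the constants.

### 1.4 Method

The stationary distribution $\nu$ of a corrupted chain can be almost singular to $\pi$. We show that it is nevertheless nearly *proportional* to $\pi$ on an unknown set $S$ of $\pi$-mass $1-O(\eta)$ (Lemma 5). The problem is then to find $S$, although $\nu(S)$ may be tiny and the chain outside $S$ is arbitrary. A semidefinite program produces a list of sets that includes an approximation to $S$ (Lemma 6). A pruning and scoring step turns the list into a partition (Lemmas 7 and 8).

Several ingredients have precedents. The semidefinite relaxation is the one used for correlation clustering [CGW]. Using a spectral gap to force its vectors to cluster follows [AK+] and the work on planted partitions in [MMV]. Cohesive sets are from [Mo], and the peeling argument resembles the pruning of faulty expanders in [Up]. Pointwise minima of PageRank vectors appear in [FC]. Selecting from a list using a little trusted data is the viewpoint of [CSV].

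## 2. The algorithm

For a stochastic matrix $N$, define the stochastic matrix
$$R(N)=\gamma\big((1+\gamma)I-N\big)^{-1}=\sum_{t\ge0}\frac{\gamma}{(1+\gamma)^{t+1}}N^t.$$

**Step 1.** Compute
$$K=(1-\delta)R(Q)^6+\frac\delta n\mathbf 1\mathbf 1^T$$
and its unique stationary distribution $\nu$. Note that $\nu(x)\ge\delta/n$ for all $x$.

**Step 2.** Let $\mathcal C$ be the set of symmetric positive semidefinite $n\times n$ matrices with unit diagonal and nonnegative entries. All entries of such a matrix lie in $[0,1]$. For each power of two $s\in[\delta/n,64]$, find $X^{s}\in\mathcal C$ that minimizes
$$H_s(X)=\sum_{x,y}\nu(x)K(x,y)(1-X_{xy})+\frac1s\sum_{x,y}\nu(x)\nu(y)X_{xy}$$
to within additive error $\delta^2/n$. Let $\mathcal L$ consist of $\mathcal X$ and the sets $\{y:X^s_{xy}\ge1/2\}$ for all $s$ and $x$.

**Step 3.** Call a set $U$ *cohesive* if $K(x,U)\ge1/2$ for every $x\in U$. Unions of cohesive sets are cohesive, so each set $A$ has a largest cohesive subset, denoted $\operatorname{core}(A)$. Compute it for each $A\in\mathcal L$ by starting from $V=A$ and repeatedly deleting from $V$ a state $x$ with $K(x,V)<1/2$.

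**Step 4.** Order $\mathcal L$ as $A_1,A_2,\dots$ by nondecreasing value of the score
$$F(A)=\nu(A)+40\sum_{x\in A,\,y\notin A}\nu(x)K(x,y).$$
The cells are the nonempty sets among
$$G_i=\operatorname{core}(A_i)\setminus\bigcup_{j<i}\operatorname{core}(A_j).$$
They partition $\mathcal X$ because $\operatorname{core}(\mathcal X)=\mathcal X$.

**Step 5** (needed only for part (c)). Write
$$J_N(\xi)=\sum_{x,y}|\xi(x)N(x,y)-\xi(y)N(y,x)|.$$
For each cell $G$, let $\xi_G$ be a probability vector minimizing
$$L_G(\xi)=J_K(\xi)+\|(\xi-4\nu_G)_+\|_1.$$

**Running time.** Step 1 is rational linear algebra, and Step 5 consists of at most $n$ linear programs. Step 2 has $O(\log(2n/\delta))$ semidefinite programs, so $\mathcal L$ has polynomial size.

For Step 2 we use the standard guarantee of the ellipsoid method [GLS]. Given a convex body with a polynomial-time separation oracle and explicit inner and outer balls, a linear function can be minimized over it to additive error $\zeta$ in time polynomial in the input length and $\log(1/\zeta)$. A slight shift towards the center of the inner ball makes the output exactly feasible. In the coordinates above the diagonal, $\mathcal C$ lies in the unit cube and contains the ball of radius $1/(2n)$ around $(I+\mathbf 1\mathbf 1^T)/2$. So the guarantee applies.

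## 3. Proof of Theorem 1(a)

Fix an $(\varepsilon,\gamma)$-explanation $(P,\pi)$ with $\eta\ge\delta$, and put
$$M=R(P)^6,\qquad \tau=8\eta.$$
We may assume that $\tau$ is below a sufficiently small absolute constant. Otherwise Theorem 1 is trivial for large $C$. All constants implied by $O(\cdot)$ are absolute.

### 3.1 Reduction to a constant gap

**Lemma 4.** We have $\pi M=\pi$, $\|M\|_0\le1/8$, and $D_\pi(M,K)\le\tau$.

*Proof.* Stationarity is clear. Let $\pi f=0$ and $g=R(P)f$. Then $\pi g=0$ and $\gamma f=\gamma g+(I-P)g$. Since $P$ is a contraction on $L^2(\pi)$, we have $\langle g,(I-P)g\rangle_\pi\ge0$. By (1),
$$\gamma^2\|f\|_\pi^2\ge\gamma^2\|g\|_\pi^2+\|(I-P)g\|_\pi^2\ge2\gamma^2\|g\|_\pi^2.$$
So $\|R(P)\|_0\le2^{-1/2}$, and $\|M\|_0\le1/8$.

For stochastic matrices with $\pi P_1=\pi$, the identity $P_1P_2-Q_1Q_2=P_1(P_2-Q_2)+(P_1-Q_1)Q_2$ gives
$$D_\pi(P_1P_2,Q_1Q_2)\le D_\pi(P_1,Q_1)+D_\pi(P_2,Q_2). \tag{4}$$
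Hence $D_\pi(P^t,Q^t)\le t\varepsilon$. The geometric distribution defining $R$ has mean $1/\gamma$, so $D_\pi(R(P),R(Q))\le\eta$. Using (4) again, $D_\pi(M,K)\le6\eta+2\delta\le\tau$. ∎

Lemma 4 gives the Poincaré inequality
$$\langle f,(I-M)f\rangle_\pi\ge\tfrac78\operatorname{Var}_\pi f. \tag{5}$$
Put $E(x,y)=\pi(x)K(x,y)$, and write $E(A,B)$ for its sum over $A\times B$. The measure $E$ is within $\tau$ in $\ell_1$ of the measure $\pi(x)M(x,y)$. So stationarity, and (5) with $f=\mathbf 1_A$, give
$$E(\mathcal X,A)\le\pi(A)+\tau,\qquad E(A,A^c)\ge\tfrac78\pi(A)\pi(A^c)-\tau. \tag{6}$$
Every $X\in\mathcal C$ is the Gram matrix of unit vectors $(v_x)$. Applying (5) to each coordinate of $x\mapsto v_x$, summing, and using $0\le 1-X_{xy}\le1$ gives
$$\sum_{x,y}E(x,y)(1-X_{xy})\ge\tfrac78\sum_{x,y}\pi(x)\pi(y)(1-X_{xy})-\tau. \tag{7}$$

### 3.2 The distribution $\nu$ is nearly proportional to $\pi$ on a large set

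Let $m$ be a median of $\nu(x)/\pi(x)$ when $x\sim\pi$. This ratio is at least $\delta/n$ and has mean at most $1$, so $\delta/n\le m\le2$. Define
$$w=\nu/m,\qquad S=\{x:\pi(x)/2\le w(x)\le2\pi(x)\},\qquad \Delta=\sum_{x\in S}|w(x)-\pi(x)|.$$
The total mass of $w$ may be very large. None of our estimates depends on it.

**Lemma 5.** We have $\pi(S^c)\le48\tau$ and $\Delta\le4\tau\log(e/\tau)$.

*Proof.* Let $\omega=\min(w,3\pi)$, taken pointwise. Write $\omega(x)=g(x)\pi(x)$ with $0\le g\le3$, and put $\bar g=\pi g$. We claim that, pointwise,
$$(\omega M-\omega)_+\le(\omega M-\omega K)_+ .$$
If $\omega(y)=3\pi(y)$, the left side vanishes at $y$, because $\omega M\le3\pi M=3\pi$. Otherwise $\omega(y)=w(y)=(wK)(y)\ge(\omega K)(y)$, and the claim again holds.

Both $\omega M-\omega$ and $\omega M-\omega K$ have coordinate sum zero. Therefore
$$\|\omega M-\omega\|_1\le\|\omega M-\omega K\|_1\le3D_\pi(M,K)\le3\tau. \tag{8}$$

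By (5) and (8),
$$\tfrac78\operatorname{Var}_\pi g\le\langle g,(I-M)g\rangle_\pi=(\omega-\omega M)\big(g-\tfrac32\mathbf 1\big)\le\tfrac92\tau,$$
so $\operatorname{Var}_\pi g\le6\tau$. The number $1$ is a median of $g$, and a median minimizes mean absolute deviation. Hence
$$|\bar g-1|\le\pi|g-1|\le\pi|g-\bar g|\le\sqrt{6\tau}.$$
It follows that $\|g-1\|_\pi^2\le12\tau$. At states of $S^c$ in the support of $\pi$ we have $|g-1|\ge1/2$. Thus $\pi(S^c)\le48\tau$.

Since $\omega=w$ on $S$, we also have
$$\Delta\le\pi|g-1|\le\pi|g-\bar g|=\|\omega-\bar g\pi\|_1. \tag{9}$$
We now telescope, as in [GM, Lemma 3.1]. By (8), $\|\omega-\omega M^t\|_1\le3\tau t$. Moreover,
$$\|\omega M^t-\bar g\pi\|_1=\max_{|f|\le1}\langle g-\bar g,M^t(f-\pi f)\rangle_\pi\le8^{-t}\sqrt{6\tau}\le 8^{-t}.$$
Taking $t=\lceil\log(1/\tau)\rceil$ gives $\Delta\le3\tau t+\tau\le4\tau\log(e/\tau)$. ∎

Put $W(x,y)=w(x)K(x,y)$. Both marginals of $W$ equal $w$. By (6) and Lemma 5,
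$$W(S^c,S)=W(S,S^c)\le2E(\mathcal X,S^c)\le98\tau. \tag{10}$$

### 3.3 The list contains an approximation to $S$

**Lemma 6.** Some $A^*\in\mathcal L$ satisfies $w(A^*\triangle S)=O(\tau)$.

*Proof.* Step 2 considers a scale $s\in[16m,32m)$. Put $X=X^s$ and $\lambda=m/s\in(1/32,1/16]$. For every $Y\in\mathcal C$,
$$H_s(Y)/m=\sum_{x,y}W(x,y)(1-Y_{xy})+\lambda\sum_{x,y}w(x)w(y)Y_{xy}.$$
Define
$$a=\sum_{x,y\in S}w(x)w(y)(1-X_{xy}),\qquad b=\sum_{x\in S,\,y\notin S}w(x)w(y)X_{xy}.$$

Let $X'$ equal $1$ on $S\times S$, equal $X$ on $S^c\times S^c$, and vanish elsewhere. It is block diagonal with positive semidefinite blocks, so $X'\in\mathcal C$. The near-optimality of $X$ gives
$$\big(H_s(X)-H_s(X')\big)/m\le\delta^2/(nm)\le\delta\le\tau.$$
In this difference, all terms on $S^c\times S^c$ cancel. By (10), the terms $W(x,y)X_{xy}$ on pairs crossing between $S$ and $S^c$ total at most $196\tau$. Hence
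$$\sum_{x,y\in S}W(x,y)(1-X_{xy})-\lambda a+2\lambda b\le197\tau. \tag{11}$$

The $E$-mass outside $S\times S$ is at most $\pi(S^c)+E(\mathcal X,S^c)\le97\tau$. On $S\times S$ we have $W\ge E/2$ and $\pi(x)\pi(y)\ge w(x)w(y)/4$. So (7) gives
$$\sum_{x,y\in S}W(x,y)(1-X_{xy})\ge\frac12\Big(\frac78\cdot\frac a4-98\tau\Big)=\frac7{64}a-49\tau.$$
Substituting into (11) yields $\frac3{64}a+\frac1{16}b\le246\tau$. Therefore
$$\sum_{x\in S}w(x)\sum_yw(y)\,|X_{xy}-\mathbf 1_S(y)|=a+b=O(\tau).$$
Since $w(S)\ge\pi(S)/2\ge1/4$, the inner sum is $O(\tau)$ for some $x\in S$. For this $x$, let $A^*=\{y:X_{xy}\ge1/2\}$. Each $y\in A^*\triangle S$ contributes at least $w(y)/2$ to the inner sum, which proves the lemma. ∎

### 3.4 From the list to the partition

**Lemma 7.**

1. Let $Z$ be the union of all cohesive sets of $\pi$-mass at most $1/4$. Then $\pi(Z)\le8\tau$.
2. If $\pi(A^c)\le1/100$, then $\pi(\operatorname{core}(A)^c)\le4\pi(A^c)+8\tau$.

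*Proof.* Suppose that $\pi(U)\le1/4$ and that $K(x,U)\ge1/2$ for all $x\in U\setminus B$. By (6),
$$\tfrac58\pi(U)-\tau\le E(U,U^c)\le\tfrac12\pi(U)+\tfrac12\pi(B),$$
and so
$$\pi(U)\le4\pi(B)+8\tau. \tag{12}$$

For part 1, take $B=\emptyset$. Every cohesive set of mass at most $1/4$ then has mass at most $8\tau$. The union of two such sets is cohesive and has mass at most $16\tau\le1/4$, so it too has mass at most $8\tau$. Induction over the finitely many such sets proves the claim.

For part 2, put $u=\pi(A^c)$. Let $U_0=A^c\subset U_1\subset\cdots$ be the complements of the successive sets in the deletion procedure of Step 3. Every $x\in U_j\setminus A^c$ has $K(x,U_j)>1/2$.

We show by induction that $\pi(U_j)\le4u+8\tau$. This is clear for $j=0$. If $U_{j+1}=U_j\cup\{x\}$, then $K(x,U_j)>1/2$, so (6) gives
$$\pi(x)/2\le E(\mathcal X,U_j)\le\pi(U_j)+\tau.$$
Hence $\pi(U_{j+1})\le3\pi(U_j)+2\tau\le12u+26\tau\le1/4$. Now (12), with $B=A^c$, completes the induction. ∎

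**Lemma 8.** Every set $A$ satisfies
$$F(A)/m\le w(S)+41\,w(A\triangle S)+3920\tau.$$
If $\pi(A)\ge1/4$, then also
$$F(A)/m\ge w(S)+w(A\triangle S)-980\tau.$$

*Proof.* We have $F(A)/m=w(A)+40W(A,A^c)$. A pair in $A\times A^c$ lies in $S\times S^c$, or starts in $A\setminus S$, or ends in $S\setminus A$. Both marginals of $W$ equal $w$, so (10) gives $W(A,A^c)\le98\tau+w(A\triangle S)$. This proves the upper bound.

If $\pi(A)\ge1/4$, then (6) and Lemma 5 give
$$W(A,A^c)\ge\tfrac12E(A\cap S,A^c)\ge\tfrac12\Big(\tfrac7{32}\pi(A^c)-49\tau\Big)\ge\tfrac7{128}w(S\setminus A)-\tfrac{49}2\tau.$$
Thus $40W(A,A^c)\ge2w(S\setminus A)-980\tau$. Adding $w(A)=w(S)+w(A\setminus S)-w(S\setminus A)$ proves the lower bound. ∎

**Proof of Theorem 1(a).** Every set $A$ satisfies $\pi(A^c)\le48\tau+2w(S\setminus A)$. By Lemma 7(2),
$$w(A\triangle S)=O(\tau)\quad\Longrightarrow\quad\pi(\operatorname{core}(A)^c)=O(\tau). \tag{13}$$

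Let $i$ be the first index with $\pi(\operatorname{core}(A_i))>1/4$. By Lemma 6 and (13), the core of $A^*$ has mass greater than $1/4$. So $F(A_i)\le F(A^*)$. Lemma 8 now gives $w(A_i\triangle S)=O(\tau)$, and (13) applies to $A_i$.

All earlier cores lie in the set $Z$ of Lemma 7(1). The cell $G=G_i$ therefore satisfies $\operatorname{core}(A_i)\setminus Z\subseteq G\subseteq A_i$. Consequently
$$\pi(G^c)=O(\tau),\qquad w(G\setminus S)=O(\tau). \tag{14}$$
Writing $w\mathbf 1_G$ for the restriction of $w$ to $G$, we get
$$\|w\mathbf 1_G-\pi\|_1\le\Delta+w(G\setminus S)+\pi(S^c)+\pi(G^c)=\Delta+O(\tau). \tag{15}$$
Finally, $\nu_G=w\mathbf 1_G/w(G)$, and $\|\nu_G-w\mathbf 1_G\|_1=|1-w(G)|\le\|w\mathbf 1_G-\pi\|_1$. Hence
$$d_{TV}(\nu_G,\pi)\le\Delta+O(\tau). \tag{16}$$
Lemma 5 completes the proof. ∎

## 4. Proofs of Theorem 1(b), (c) and Theorem 2

We keep the notation and the cell $G$ of Section 3.

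### 4.1 Bounded mixing time

Let $N$ be a stochastic matrix with $\pi N=\pi$, restricted to the support of $\pi$. Its Dobrushin coefficient is
$$\kappa(N)=\max_{x,y}d_{TV}(N(x,\cdot),N(y,\cdot)).$$
We use its standard properties. It is convex and submultiplicative. It satisfies $\|zN\|_1\le\kappa(N)\|z\|_1$ when $z$ has coordinate sum zero. It also satisfies $\operatorname{osc}(Nf)\le\kappa(N)\operatorname{osc}(f)$, where $\operatorname{osc}f=\max f-\min f$.

Let $N^*(x,y)=\pi(y)N(y,x)/\pi(x)$ be the time reversal. Applying the oscillation bound to a top eigenfunction of $NN^*$ among mean-zero functions gives
$$\|N\|_0^2\le\kappa(N)\kappa(N^*). \tag{17}$$

**Proof of Theorem 1(b).** Let $T=t_{\rm mix}(P)\le1/(4\gamma)$. Then $\kappa(P^t)\le1/2$ for all $t\ge T$. These powers have total weight $(1+\gamma)^{-T}\ge3/4$ in $R(P)$. So $\kappa(M)\le\kappa(R(P))\le5/8$.

Put $z=\omega-\bar g\pi$. By (8),
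$$\|z\|_1\le\|z-zM\|_1+\|zM\|_1\le3\tau+\tfrac58\|z\|_1.$$
Thus $\Delta\le8\tau$ by (9), and (16) finishes the proof. ∎

A mixing time bound alone implies (1) with $\gamma=1/(4T)$. Indeed, for $\pi f=0$, inequality (17) gives
$$T\|(I-P)f\|_\pi\ge\|(I-P^T)f\|_\pi\ge(1-2^{-1/2})\|f\|_\pi\ge\tfrac14\|f\|_\pi.$$
So part (b) achieves the classical rate $O(\varepsilon t_{\rm mix})$ even when the corruption is small only on average.

### 4.2 Reversible chains

**Proof of Theorem 1(c).** Since $M$ is a power series in $P$, it is reversible, so $J_M(\pi)=0$. By Lemma 4,
$$|J_K(\zeta)-J_M(\zeta)|\le2r\tau\qquad\text{whenever }0\le\zeta\le r\pi. \tag{18}$$
In particular, $J_K(\pi)\le2\tau$.

By (15), $w(G)\in[1/2,2]$. Hence $\pi/4\le\nu_G\le4\pi$ on $G\cap S$. By (14) and Lemma 5, the complement of $G\cap S$ has mass $O(\tau)$ under both $\pi$ and $\nu_G$. Therefore
$$\|(\pi-4\nu_G)_+\|_1=O(\tau),\qquad\|(\nu_G-4\pi)_+\|_1=O(\tau).$$
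The minimizer $\xi=\xi_G$ thus has $L_G(\xi)\le L_G(\pi)=O(\tau)$.

Let $\zeta=\min(\xi,16\pi)$, and write $\zeta(x)=f(x)\pi(x)$. Then
$$1-\pi f=\|\xi-\zeta\|_1\le\|(\xi-4\nu_G)_+\|_1+4\|(\nu_G-4\pi)_+\|_1=O(\tau).$$
The inequality $|\min(a,b)-\min(a',b')|\le|a-a'|+|b-b'|$ gives $J_K(\zeta)\le J_K(\xi)+16J_K(\pi)=O(\tau)$. By (18), $J_M(\zeta)=O(\tau)$.

Now use reversibility, apply (5) to the indicator of each level set $\{f>t\}$, and integrate over $t$. This gives
$$J_M(\zeta)=\sum_{x,y}\pi(x)M(x,y)|f(x)-f(y)|\ge\tfrac78\sum_{x,y}\pi(x)\pi(y)|f(x)-f(y)|\ge\tfrac78\,\pi|f-\pi f|.$$
We conclude that
$$\|\xi-\pi\|_1\le\|\xi-\zeta\|_1+\pi|f-\pi f|+(1-\pi f)=O(\tau).\qquad∎$$

### 4.3 Choosing the cell

**Proof of Theorem 2.** The cell $G$ of Theorem 1 has $\pi(G^c)\le C\eta$. Under (3), $\mu(G)>1/2$, so $G$ is the unique cell of largest $\mu$-mass. A sample from $\pi$ lies in $G$ with probability at least $1-C\eta$.

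To check the three sufficient conditions, let $\pi(B)\le C\eta$.

1. Hölder's inequality gives $\mu(B)\le\beta(C\eta)^{1/q}\le C\beta\eta^{1/q}<1/2$.
2. We have $\mu(B)\le C\eta+d_{TV}(\mu,\pi)<1/2$.
3. If $\mu(B)\ge1/2$, the data processing inequality gives $\mathrm{KL}(\mu\|\pi)\ge\mu(B)\log\frac1{\pi(B)}-\log2\ge\frac12\log\frac1{4C\eta}$, a contradiction. ∎

## 5. Proof of Theorem 3

In each part we construct two admissible pairs $(P,\pi)$ with the same input $(Q,\mu)$. By the triangle inequality, any estimator has expected error on one of them at least half the distance between the two stationary distributions.

### Part (a)

We modify the time reversal of the winning streak chain [LP]. Put
$$\theta=6\gamma\le3/4,\qquad k=\lceil\log_2(12/\eta)\rceil,$$
so that $\eta/24\le2^{-k}\le\eta/12$. Let $r_j=2^{k-j-1}$ for $1\le j<k$, and let $r_k=1$. Then $\sum_jr_j=2^{k-1}$.

For $b\in\{0,1\}$, define $P_b$ on $\{0,1,\dots,k,*\}$ by
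$$P_b(j,j-1)=\theta,\qquad P_b(0,j)=\theta2^{-k}r_j\qquad(1\le j\le k),$$
$$P_b(0,*)=\theta2^{-k},\qquad P_0(*,0)=1,\qquad P_1(*,k)=1.$$
All remaining probability is placed on the diagonal. The two matrices differ only in row $*$. Set $Q=P_0$.

*Stationary distributions.* Define weights
$$u_b(0)=2^k,\qquad u_b(*)=\theta,\qquad u_b(j)=2^{k-j}+b\quad(1\le j\le k).$$
Ignoring self-loops, the flow out of a state $j\ge1$ is $\theta u_b(j)$. For $j<k$, the flow in is $\theta u_b(j+1)+\theta r_j=\theta u_b(j)$. For $j=k$, it is $\theta+b\theta=\theta u_b(k)$. At $*$, both flows equal $\theta$. Balance at $0$ follows by conservation of total flow.

So $\pi_b=u_b/Z_b$ is stationary for $P_b$, where
$$Z_0=2^{k+1}-1+\theta\in[2^k,2^{k+1}],\qquad Z_1=Z_0+k\le3\cdot2^k.$$

*Corruption.* We have $D_{\pi_0}(P_0,Q)=0$ and $D_{\pi_1}(P_1,Q)=2\pi_1(*)\le2\theta2^{-k}\le\varepsilon$.

*Spectral gap.* The time reversal satisfies
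$$P_b^*(j,0)=\frac{\theta r_j}{u_b(j)}\ge\frac\theta3\quad(j\ge1),\qquad P_b^*(*,0)=1,\qquad P_b^*(0,0)\ge1-\theta\ge\frac\theta3.$$
Thus $\kappa(P_b^*)\le1-\theta/3=1-2\gamma$. By (17), $\|P_b\|_0\le\sqrt{1-2\gamma}\le1-\gamma$.

*Separation.* Comparing the masses at state $0$,
$$d_{TV}(\pi_0,\pi_1)\ge\frac{k2^k}{Z_0Z_1}\ge\frac{k2^{-k}}6\ge\frac{\eta\log(e/\eta)}{144}.$$

*Making the distributions nearly uniform.* Let $\ell=\lceil1/\theta\rceil$. Replace each $j\in\{0,\dots,k\}$ by $\ell2^{k-j}$ copies, and keep one copy of $*$. From any copy of $x$, the new chain draws $y\sim P_b(x,\cdot)$ and moves to a uniformly random copy of $y$.

Stationary mass is split equally among copies, so the corruption and separation bounds are unchanged. The new operator first averages a function over the copies of each state and then applies $P_b$. Its norm on mean-zero functions is therefore still at most $1-\gamma$.

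Each copy has unnormalized weight in $[1/\ell,2/\ell]$, so $n\pi_b(x)\in[1/2,2]$ for every new state $x$. In particular, the uniform distribution is $(2,\infty)$-smooth for both chains. They still differ in a single row, and $n\ge2^k/\theta\ge2/\varepsilon$. This proves (a).

### Parts (b) and (c)

On two states, let $P_\pm=(1-\gamma)I+\gamma\mathbf 1\pi_\pm$, where $\pi_-$ is $\pi_+$ with its coordinates swapped. These chains are reversible, with $\|P_\pm\|_0=1-\gamma$ and $t_{\rm mix}=O(1/\gamma)$.

For (b), take $\pi_+=(\frac12+\frac\eta4,\frac12-\frac\eta4)$ and $Q=P_+$. Then $D_{\pi_-}(P_-,Q)=\varepsilon$ and $d_{TV}(\pi_+,\pi_-)=\eta/2$. The uniform distribution $\mu$ satisfies $\mu\le2\pi_\pm$.

For (c), take $\pi_+=(1-\frac\eta4,\frac\eta4)$ and $Q=I$. Then $D_{\pi_\pm}(P_\pm,Q)=\gamma\eta(1-\eta/4)\le\varepsilon$ and $d_{TV}(\pi_+,\pi_-)\ge1/2$. The uniform distribution satisfies
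$$\|\mu/\pi_\pm\|_{L^p(\pi_\pm)}\le\|\mu/\pi_\pm\|_\infty^{1/q}=(2/\eta)^{1/q}\le2\eta^{-1/q}\le\beta.\qquad∎$$

The last example also shows that some side information is needed to output a single accurate estimate.

## 6. Random walks from $\mu$ cannot attain the optimal rate

Part of the loss in (2) can be removed simply by stopping the walk early, a device used in Sybil detection [CSYP]. Suppose $\|P\|_0\le1-\gamma$. For $0\le f\le1$, the function $h=Q^tf-\pi f$ satisfies $|h|\le1$ and, by (4), $\pi|h|\le t\varepsilon+e^{-\gamma t}$. Hölder's inequality with $t=\lceil\gamma^{-1}\log(e/\eta)\rceil$ then gives
$$d_{TV}(\mu Q^t,\pi)=O\big(\beta\,(\eta\log(e/\eta))^{1/q}\big).$$

Up to the logarithm, this is the best possible for estimators that output a mixture of the distributions $\mu Q^t$. That class includes PageRank with restart distribution $\mu$ and any restart probability.

To see this, suppose $\beta\ge2$ and $\beta\eta^{1/q}\le1$. Take $Q=I$ and $(P,\pi)=(P_+,\pi_+)$ from the proof of Theorem 3(c). Let
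$$\mu=(1-a)\pi+a\,(0,1),\qquad a=\beta\eta^{1/q}/8.$$
Then $\|\mu/\pi\|_{L^p(\pi)}\le1+a(4/\eta)^{1/q}\le1+\beta/2\le\beta$. Every mixture of the distributions $\mu Q^t$ equals $\mu$, so its error is
$$a(1-\eta/4)\ge\tfrac3{32}\,\beta\eta^{1/q}.$$
Thus no such estimator can remove the dependence on $\beta$ and $p$, as Theorem 2 does.

## References

- **[AK+]** S. Arora, S. Khot, A. Kolla, D. Steurer, M. Tulsiani, N. Vishnoi. Unique games on expanding constraint graphs are easy. STOC 2008.
- **[CF]** G. Como, F. Fagnani. Robustness of large-scale stochastic matrices to localized perturbations. arXiv:1309.0158.
- **[CGW]** M. Charikar, V. Guruswami, A. Wirth. Clustering with qualitative information. *J. Comput. System Sci.* 71 (2005).
- **[Ch]** S. Chatterjee. Spectral gap of nonreversible Markov chains. arXiv:2310.10876.
- **[CSV]** M. Charikar, J. Steinhardt, G. Valiant. Learning from untrusted data. STOC 2017.
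- **[CSYP]** Q. Cao, M. Sirivianos, X. Yang, T. Pregueiro. Aiding the detection of fake accounts in large scale social online services. NSDI 2012.
- **[FC]** G. Farach-Colton, M. Farach-Colton, L. A. Goldberg, H. Komlós, J. Lapinskas, R. Levi, M. Medina, M. A. Mosteiro. Graph ranking and the cost of Sybil defense. arXiv:1803.05001.
- **[GLS]** M. Grötschel, L. Lovász, A. Schrijver. *Geometric Algorithms and Combinatorial Optimization.* Springer, 1988.
- **[GM]** J. Gaitonde, E. Mossel. On algorithmic robustness of corrupted Markov chains. arXiv:2507.15176.
- **[LP]** D. A. Levin, Y. Peres. *Markov Chains and Mixing Times*, 2nd ed. AMS, 2017.
- **[Mi]** A. Yu. Mitrophanov. Sensitivity and convergence of uniformly ergodic Markov chains. *J. Appl. Probab.* 42 (2005).
- **[MMV]** K. Makarychev, Y. Makarychev, A. Vijayaraghavan. Approximation algorithms for semi-random graph partitioning problems. arXiv:1205.2234.
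- **[Mo]** S. Morris. Contagion. *Rev. Econ. Stud.* 67 (2000).
- **[Up]** E. Upfal. Tolerating a linear number of faults in networks of bounded degree. *Inform. and Comput.* 115 (1994).
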